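# Photoinduced IR absorption in manganites: what a narrow peak implies for the size and binding energy of the anti-Jahn-Teller polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polaron parameters in manganites are usually obtained from a line shape that presupposes a small polaron and a vanishing bandwidth. We prove the converse implication for one carrier coupled to quantum phonons of arbitrary dispersion. If the hopping is at most a fixed multiple of the absorption energy, a sufficiently narrow peak far above the phonon frequencies can only come from a small polaron. We then derive the leading bandwidth corrections to the position and width of the peak, with controlled remainders. They give a corrected binding energy and show that the fitted phonon frequency is, to this order, an upper bound on the true mean frequency.

## I. Introduction

A hole in LaMnO₃ removes the Jahn-Teller (JT) distortion of its MnO₆ octahedron and can be trapped as an anti-JT polaron [1]. Mertelj *et al.* [2] attributed a photoinduced (PI) midinfrared peak to such polarons. They fitted it with the small-polaron formula of Reik and Emin [3,4],

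$$\sigma(\omega)\propto\frac1\omega\exp\left[-\frac{(\omega-2E_b)^2}{4E_b\,\omega_{ph}}\right],\tag{1}$$

and found $E_b=350$ meV in an antiferromagnetic (AFM) sample and 200 meV in a more strongly doped ferromagnetic (FM) one. The quality of the fit was taken as evidence that the polarons are small. Similar fits are used for chemically doped manganites [5].

Equation (1) holds to lowest order in the hopping $t$. Finite bandwidth has since been treated by exact numerical methods [6], dynamical mean-field theory [7], the momentum average approximation and diagrammatic Monte Carlo [8], and a two-orbital cluster model of LaMnO₃ [9]. The closest work is that of Fratini and Ciuchi [7]. For the Holstein model they showed that the bandwidth lowers and broadens the peak. They gave formulas for the two limits in which either phonon or band broadening dominates, and numerical results in between.

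On the other hand, all these studies go from a given model to its spectrum. The experiment requires the opposite direction, in which the coupling strength, its range and the phonon spectrum are unknown. The fitted $\omega_{ph}\approx300$ cm⁻¹ also lies well below the JT modes at 490–610 cm⁻¹. This was ascribed to a model-dependent prefactor in the width [10].

In this paper we address the inverse problem for narrow peaks. We prove that narrowness forces the small-polaron regime, without assuming strong coupling. In that regime we obtain the centroid and width uniformly in the ratio of band to phonon broadening, for a class of couplings that includes cooperative oxygen displacements. We know of no earlier proof of either statement.

## II. Theoretical

### A. Model and spectral moments

We consider one carrier at zero temperature on a periodic hypercubic lattice of dimension $d$ and side $N\ge6$. We set $\hbar$, the charge and the lattice constant to one. There are finitely many phonon modes $j$, with $0<\omega_{\min}\le\omega_j\le\omega_{\max}$. The Hamiltonian is

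$$H=H_0-tA,\qquad A=\sum_\delta S_\delta,\qquad t>0 .$$

Here $S_r$ moves the carrier by $r$ at fixed phonon state, and $\delta$ runs over the $2d$ unit vectors. When the carrier is on site $x$, $H_0$ acts as

$$H_x=\sum_j\omega_j\tilde b^\dagger_{xj}\tilde b_{xj},\qquad \tilde b_{xj}=b_j-a_{xj}/\sqrt{\omega_j},$$

with real $a_{xj}$. Up to a constant, this is linear coupling with site energy $V_x=-\sum_j\sqrt{\omega_j}\,a_{xj}(b_j+b_j^\dagger)$.

For each phonon frequency $\nu$ we assume that $W_\nu(x-x')=\sum_{\omega_j=\nu}a_{xj}a_{x'j}$ depends only on $x-x'$ and has the symmetry of the lattice. Let $e$ be a unit vector along the polarization of the light, and define

$$E_p=|a_x|^2,\qquad\lambda_r=|a_{x+r}-a_x|^2,\qquad\lambda=\lambda_e,\qquad \omega_0=\frac1\lambda\sum_j\omega_j(a_{x+e,j}-a_{xj})^2 .$$

Thus $E_p$ is the single-site binding energy, $\lambda$ is the reorganization energy of a hop, and $\omega_0$ is the coupling-weighted mean phonon frequency. The only further assumption on the coupling is that, for some fixed $\kappa$,

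$$E_p\le\kappa\lambda,\qquad \lambda_r\ge\lambda/\kappa\quad(r\ne0).\tag{2}$$

On-site (Holstein) coupling has $\lambda_r=2E_p$ for all $r\neq0$.

For an anti-JT hole in a plane with frozen orbital order [1], let the hole couple with amplitudes $\pm c_1,\pm c_2,\pm c_3$ to its three pairs of oxygens, with $c_1$ and $c_2$ exchanged between the sublattices. Then $E_p=2(c_1^2+c_2^2+c_3^2)$ and $\lambda=2E_p+2c_1c_2$, while $\lambda_r=2E_p$ beyond nearest neighbors. Condition (2) holds with $\kappa=5/4$.

Let $\psi$ be the normalized ground state, which is unique and positive, and let $E$ be its energy. Put

$$h=H-E,\qquad\varphi=(S_e-S_{-e})\psi,\qquad\gamma=\langle\psi,S_e\psi\rangle .$$

The $f$-sum rule and the Kubo formula [11] give the moments $m_n=\int_0^\infty\omega^n\sigma\,d\omega$, including any Drude weight:

$$m_0=\pi t\gamma,\qquad m_n=\pi t^2\langle\varphi,h^{n-1}\varphi\rangle\quad(n\ge1).$$

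We use four quantities that do not depend on the unknown density of photoexcited carriers:

$$\bar\omega=\frac{m_1}{m_0},\qquad\eta^2=\frac{m_0m_2}{m_1^2}-1,\qquad\Omega=\frac{m_2}{m_1},\qquad s^2=\frac{m_3}{m_1}-\Omega^2 .$$

The first two are the mean and relative variance of $\sigma$. The last two are the mean and variance of $\omega\sigma$. For a narrow peak of the form (1), $\Omega=2E_b$, $s^2=2E_b\omega_{ph}$ and $\eta\approx s/\Omega$.

### B. Theoretical results

The small-polaron regime is controlled by the parameter

$$\epsilon^2=t^2/\lambda^2+\omega_{\max}/\lambda .$$

**Theorem 1.** *Fix $d$, $\kappa$, $B$ and $\epsilon_0>0$. There is an $\eta_0>0$, depending only on these four numbers, such that*

$$t\le B\bar\omega,\qquad\omega_{\max}\le\eta_0\bar\omega,\qquad\eta\le\eta_0$$

*together imply $\epsilon\le\epsilon_0$.*

The constant $B$ is arbitrary. The hypothesis on $t$ therefore admits weak coupling, the self-trapping crossover and polarons that cover many sites.

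For the second result define

$$q_n=\sum_{\delta\ne-e}\left(2-\lambda_{e+\delta}/\lambda\right)^n .$$

On-site coupling gives $q_1=q_2=2d-1$.

**Theorem 2.** *There is an $\epsilon_0(d,\kappa)>0$ such that, for $\epsilon\le\epsilon_0$,*

$$E=-2dt^2/\lambda+O(\lambda\epsilon^4),\qquad\langle V_{x+r}-V_x\rangle=\lambda_r+O(\lambda\epsilon^2),\tag{3}$$

$$s^2=\lambda\omega_0+q_2t^2+O(\lambda^2\epsilon^3),\tag{4}$$

$$\Omega=\lambda-(1+2q_1)\,t^2/\lambda+O(\lambda^2\epsilon^5/\omega_{\min}).\tag{5}$$

*In (3), $x$ is the position of the carrier. Also $\Omega=\lambda+O(\lambda\epsilon^2)$, however small $\omega_{\min}$ is. The implied constants depend only on $d$ and $\kappa$.*

The second relation in (3) is the sense in which the polaron is small. Up to $O(\epsilon^2)$, its potential well is that of a carrier held on one site. The leading term of $E$ is familiar from strong-coupling perturbation theory [12], and $\lambda\omega_0$ is the Franck-Condon variance [13].

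Define $E_b=\Omega/2$ and $\omega_{ph}=s^2/\Omega$, as in (1). Then (4) and (5) can be inverted:

$$\omega_{ph}=\omega_0+q_2t^2/\lambda+O(\lambda\epsilon^3),\tag{6}$$

$$\frac\lambda2=E_b+\frac{1+2q_1}{2q_2}\,(\omega_{ph}-\omega_0)+O(\lambda^2\epsilon^5/\omega_{\min}).\tag{7}$$

Equation (7) requires $q_2$ to be bounded away from zero, as it is in both examples above. In that case (4) also gives $\epsilon^2=O(s^2/\Omega^2+\omega_{\max}/\Omega)$, so the expansion parameter is bounded by measured quantities.

### C. Proof of Theorem 1

A narrow line forces the logarithmic slope of $\psi$ to change by a fixed amount at each step along the lattice. We show that this is incompatible with a well of finite depth unless the carrier is concentrated on one site.

*Form of the ground state.* In the coordinates $y_j=\sqrt{\omega_j}(b_j+b_j^\dagger)/2$,

$$H_x=\sum_j\left[-\tfrac14\omega_j^2\partial_j^2+(y_j-a_{xj})^2-\tfrac12\omega_j\right].$$

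Let $G_m\propto\exp[-\sum_j(y_j-m_j)^2/\omega_j]$ be the normalized coherent state centered at $m$. Let $\mathcal K$ be the compact convex set on which $\sum_{\omega_j=\nu}m_j^2\le W_\nu(0)$ for every $\nu$. It contains every $a_x$, and $|m|^2\le E_p$ on it.

The operator $e^{-\tau H_x}$ maps $G_m$ to a positive multiple of the coherent state centered at $a_{xj}+e^{-\omega_j\tau}(m_j-a_{xj})$, which is again in $\mathcal K$. The expansion of $e^{-\tau H}$ in $t$ has positive coefficients. It therefore preserves the vectors

$$\psi_x(y)=\int_{\mathcal K}\rho_x(dm)\,G_m(y),\qquad\rho_x\ge0.\tag{8}$$

These vectors form a closed cone, since the overlaps of the $G_m$ are bounded below on $\mathcal K$ and the norm thus controls the mass of $\rho_x$. Letting $\tau\to\infty$ shows that the ground state has the form (8). This is an operator version of Feynman's elimination of the phonons [14].

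*Bound on the local kinetic energy.* Put

$$K_x(y)=t\sum_\delta\frac{\psi_{x+\delta}}{\psi_x}=-E+\frac{H_x\psi_x}{\psi_x},\qquad\Lambda=2dt+4E_p .$$

Direct calculation gives

$$H_xG_m=\left[|m-a_x|^2+2(m-a_x)\cdot(y-m)\right]G_m .$$

The product $G_mG_{m'}$ is proportional to a Gaussian density with mean $(m+m')/2$ and variances $\omega_j/4$. Under the probability law $\rho_x(dm)\rho_x(dm')G_mG_{m'}\,dy$, $K_x$ is therefore the conditional expectation, given $(x,y)$, of

$$Z=-E+(m-a_x)\cdot(m'-a_x)+2(m-a_x)\cdot\left(y-\tfrac{m+m'}2\right).$$

Since $-E\le2dt$, the first two terms sum to at most $\Lambda$. Given $(x,m,m')$, the last term is a centered Gaussian with variance at most $\Lambda\omega_{\max}$. Jensen's inequality gives

$$\langle e^{K/\omega_{\max}}\rangle\le e^{3\Lambda/2\omega_{\max}} .$$

For $\omega_{\max}\le\Lambda$ and $K>2\Lambda$ we have $(K/2\Lambda)^2\le e^{(K-2\Lambda)/\omega_{\max}}$. Hence

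$$\sum_x\int_{K_x>2\Lambda}(K_x/2\Lambda)^2\,\psi_x^2\,dy\le e^{-\Lambda/2\omega_{\max}}.\tag{9}$$

The same representation, with $m'$ drawn from $\rho_{x+e}$, gives

$$t\le\sum_x\int\psi_{x+e}K_x\psi_x\,dy\le\Lambda\gamma .$$

Since $\bar\omega=t\|\varphi\|^2/\gamma$ and $\|\varphi\|^2\le2$, it follows that

$$\bar\omega\le2\Lambda.\tag{10}$$

*Consequence of a narrow line.* Let $F_x=t(\psi_{x+e}-\psi_{x-e})/\psi_x$, so that $|F_x|\le K_x$ and $F\psi=-t\varphi$. The standard ground-state identity reads

$$\langle F\psi,hF\psi\rangle=t\sum_{\text{bonds}}\int\psi_x\psi_{x'}(F_x-F_{x'})^2dy+\sum_{x,j}\frac{\omega_j^2}4\int\psi_x^2(\partial_jF_x)^2dy .$$

Its left side equals $t\gamma\bar\omega^2(1+\eta^2)$. Summation by parts gives

$$\sum_x\int\psi_x\psi_{x+e}(F_x-F_{x+e})\,dy=t\|\varphi\|^2=\gamma\bar\omega .$$

Keeping only the bonds along $e$, we obtain

$$\sum_x\int\psi_x\psi_{x+e}\,(F_x-F_{x+e}-\bar\omega)^2\,dy\le\gamma\,\eta^2\bar\omega^2.\tag{11}$$

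*Comparison along a line.* Fix $y$. Call a site *bad* if $K_x>2\Lambda$. Call a bond $(x,x+e)$ *bad* if $|F_x-F_{x+e}-\bar\omega|>\bar\omega/2$. By (11) and $\gamma\le1$, the total weight $\sum\int\psi_x\psi_{x+e}\,dy$ of the bad bonds is at most $4\eta^2$.

Let $n=\lfloor8\Lambda/\bar\omega\rfloor+1$, and consider the sites $x_k=x+ke$ for $0\le k\le n$. They must include a bad site or a bad bond. Otherwise $F_{x_0}-F_{x_n}\ge n\bar\omega/2>4\Lambda$, which contradicts $|F|\le2\Lambda$.

By the definition of $K$, $\psi_{x_{k-1}}\le(K_{x_k}/t)\,\psi_{x_k}$. We iterate this up to the first bad site or, if there is none, across a bad bond. In both cases

$$\psi_x^2\le\left(\frac{2\Lambda}t\right)^{2n}\Bigg[\sum_{\text{bad sites}}\Big(\frac{K_{x_k}}{2\Lambda}\Big)^2\psi_{x_k}^2+\sum_{\text{bad bonds}}\psi_{x_k}\psi_{x_{k+1}}\Bigg].$$

Summing over $x$, integrating over $y$ and using (9) gives

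$$4\eta^2+e^{-\Lambda/2\omega_{\max}}\ \ge\ \frac1{n+1}\left(\frac t{2\Lambda}\right)^{2n}.\tag{12}$$

This inequality holds at every coupling strength, provided $\omega_{\max}\le\Lambda$.

Now assume the hypotheses of the theorem, with $\eta_0\le1/2$. By (10), $\omega_{\max}\le2\eta_0\Lambda\le\Lambda$, so (12) applies. Its left side is at most $4\eta_0^2+e^{-1/4\eta_0}$.

Suppose that $t\ge\epsilon_0\lambda/2$. Then $\Lambda\le C_1t$ with $C_1=2d+8\kappa/\epsilon_0$, and $n\le8C_1B+1$. The right side of (12) is bounded below independently of $\eta_0$, which is impossible for small $\eta_0$.

Hence $t<\epsilon_0\lambda/2$ and $\omega_{\max}\le2\eta_0(d\epsilon_0+4\kappa)\lambda$. For small $\eta_0$ this gives $\epsilon\le\epsilon_0$. ∎

### D. Proof of Theorem 2

Set $\lambda=1$. All vectors are real, and $C$ denotes constants depending only on $d$ and $\kappa$. Ordinary perturbation theory in $t$ is not available, because $t$ may greatly exceed the phonon gap $\omega_{\min}$.

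*Algebra.* Let $L_r$ act, when the carrier is on $x$, as

$$V_{x+r}-V_x-\lambda_r=-\sum_j\sqrt{\omega_j}\,(a_{x+r,j}-a_{xj})(\tilde b_{xj}+\tilde b_{xj}^\dagger).$$

From the definitions,

$$H_0S_r=S_r(H_0+\lambda_r+L_r),\tag{13}$$

$$L_pS_r=S_r(L_{r+p}-L_r+\lambda_{r+p}-\lambda_r-\lambda_p),\tag{14}$$

$$2\lambda_rS_r=-L_{-r}S_r-S_rL_r.\tag{15}$$

The last identity is the case $p=-r$ of (14).

A *linear form* $Y$ is a site-diagonal operator $\sum_j\sqrt{\omega_j}(u_{xj}\tilde b_{xj}+v_{xj}\tilde b_{xj}^\dagger)$ with $|u_x|,|v_x|\le C$. Each $L_r$ is one. For an annihilation part $\beta$, the Schwarz inequality gives $\beta^\dagger\beta\le CH_0$, and $[\beta,\beta^\dagger]\le C\epsilon^2$. Also $\sum_{jk}\omega_j\omega_k\tilde b_j^\dagger\tilde b_k^\dagger\tilde b_k\tilde b_j\le H_0^2$. These imply

$$\|Y\chi\|^2\le C\langle\chi,(H_0+\epsilon^2)\chi\rangle,\qquad\|YY'\chi\|\le C\|(H_0+\epsilon^2)\chi\|,\tag{16}$$

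and $|\langle\chi,Y\chi\rangle|\le C\|\chi\|\langle\chi,H_0\chi\rangle^{1/2}$. On each site $[Y,Y']$ is a number of order $\epsilon^2$, and $[H_0,Y]$ is $\epsilon^2$ times a linear form.

*First estimates.* Take $\chi_x=N^{-d/2}G_{a_x}$ and the trial state $(1+tA)\chi$. Matrix elements between coherent states centered on different sites are at most $Ce^{-1/2\kappa\omega_{\max}}=O(\epsilon^4)$. With (13), the variational principle gives

$$E\le-2dt^2+C\epsilon^4.\tag{17}$$

The trial state $\chi$ gives $E\le0$. By (15) and (16), $\langle A\rangle\le C(\langle H_0\rangle+\epsilon^2)^{1/2}$. Since $\langle H_0\rangle=E+t\langle A\rangle$, we obtain

$$\langle H_0\rangle,\ E=O(\epsilon^2),\qquad \langle A\rangle,\ \|Y\psi\|=O(\epsilon).$$

Define $\Theta=(1-tA)\psi$. Then $\|\Theta\|^2=1+O(\epsilon^2)$, and

$$\psi=\Theta+tA\Theta+t^2A^2\Theta+t^3A^3\psi.\tag{18}$$

By (14), the last term remains $O(\epsilon^3)$ after multiplication by any $L_p$. The eigenvalue equation and (13) give the exact relation

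$$H_0\Theta=E\Theta-t\sum_\delta S_\delta L_\delta\psi-t^2A^2\psi .$$

Thus $\|H_0\Theta\|=O(\epsilon^2)$. By (16), $\|Y\Theta\|=O(\epsilon)$ and $\|YY'\Theta\|=O(\epsilon^2)$. Substituting $\psi=\Theta+tA\psi$ and using (14),

$$\begin{aligned}H_0\Theta={}&E\Theta-t\sum_\delta S_\delta L_\delta\Theta-t^2\sum_{\delta,\delta'}S_{\delta+\delta'}\left(\lambda_{\delta+\delta'}-1+L_{\delta+\delta'}-L_{\delta'}\right)\Theta\\&-t^3\sum_\delta S_\delta(1+L_\delta)A^2\psi .\end{aligned}\tag{19}$$

*Overlaps.* Let $M$ be the antisymmetric linear form defined by $[H_0,M]=\omega_{\min}L_e$, that is,

$$M=-\omega_{\min}\sum_j\omega_j^{-1/2}(a_{x+e,j}-a_{xj})(b_j^\dagger-b_j).$$

It contains only momenta. Hence $MS_r=S_rM'$, where $M'$ is another linear form and no constant appears.

Let $u=M^k\Theta$ with $k=0$ or 1, so that $\|u\|=O(\epsilon^k)$ and $\|Yu\|=O(\epsilon^{1+k})$. For $r\ne0$ we claim that

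$$\begin{gathered}\langle u,S_r\Theta\rangle,\ \langle Yu,S_r\Theta\rangle,\ \langle u,S_rY\Theta\rangle=O(\epsilon^{2+k}),\\ \langle Yu,S_rY'\Theta\rangle=O(\epsilon^{3+k}).\end{gathered}\tag{20}$$

For $k=0$, insert (15) into the last matrix element. Each resulting term has two linear forms on one side and one on the other, and so is $O(\epsilon^3)$. Inserting (15) into the elements with one form, and then into the element with none, gives the other three bounds.

For $k=1$, the element $\langle u,S_rY\Theta\rangle$ is covered by the case $k=0$. So is $\langle Yu,S_r\Theta\rangle$, after moving $M$ across $S_r$. Equation (15) then bounds $\langle u,S_r\Theta\rangle$. In the last element we insert (15) and move $M$ so that each side carries two forms. The commutators produced in these steps carry a factor $\epsilon^2$ and are smaller than the stated bounds.

We also need one overlap more precisely. By (13),

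$$\lambda_rS_{-r}u=H_0S_{-r}u-S_{-r}H_0u-S_{-r}L_{-r}u .$$

Take the inner product with $L_p\Theta$. The third term is $O(\epsilon^{3+k})$ by (20). So is the second, by $\|H_0\Theta\|=O(\epsilon^2)$, after moving $M$ to the other side when $k=1$. In the first term, commute $H_0$ past $L_p$ and use (14). The result is

$$\lambda_r\langle u,S_rL_p\Theta\rangle=(\lambda_{p-r}-\lambda_r-\lambda_p)\,\langle S_{-r}u,H_0\Theta\rangle+O(\epsilon^{3+k}).\tag{21}$$

*Energy and force balance.* Equations (19) and (20) give

$$\langle S_{-\delta}u,H_0\Theta\rangle=-t\langle u,L_{-\delta}\Theta\rangle+O(\epsilon^{3+k}).$$

By (21) with $r=p=\delta$,

$$\langle u,S_\delta L_\delta\Theta\rangle=2t\langle u,L_{-\delta}\Theta\rangle+O(\epsilon^{3+k}).$$

Now take the inner product of (19) with $u$. In the double sum, only the terms with $\delta'=-\delta$ exceed $O(\epsilon^{4+k})$. The last term of (19) contains only three-step displacements, which are nonzero, so it also contributes $O(\epsilon^{4+k})$. Therefore

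$$\langle u,H_0\Theta\rangle=\Big\langle u,\Big(E+2dt^2-t^2\sum_\delta L_\delta\Big)\Theta\Big\rangle+O(\epsilon^{4+k}).\tag{22}$$

Take $k=0$ and write $\mathcal E=\langle\Theta,H_0\Theta\rangle$. With (17), Eq. (22) gives $\mathcal E\le C(\epsilon^2\sqrt{\mathcal E}+\epsilon^4)$, so $\mathcal E=O(\epsilon^4)$. Equation (22) then gives the first part of (3).

The annihilation part of any linear form is now $O(\epsilon^2)$ on $\Theta$. Hence

$$\langle\Theta,L_r\Theta\rangle=O(\epsilon^2),\qquad\|L_{\pm e}\Theta\|^2=\omega_0+O(\epsilon^3).\tag{23}$$

With (18) and (20), this yields $\langle\psi,L_r\psi\rangle=O(\epsilon^2)$, which is the second part of (3).

For $k=1$ we use $\langle M\Theta,\Theta\rangle=0$ and $2\langle M\Theta,X\Theta\rangle=\langle\Theta,[X,M]\Theta\rangle$ for symmetric $X$. Since $[L_\delta,M]=\omega_{\min}(2-\lambda_{e-\delta})$, Eq. (22) becomes

$$\langle\Theta,L_e\Theta\rangle=-(2+q_1)\,t^2+O(\epsilon^5/\omega_{\min}).\tag{24}$$

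The same argument applies with $-e$ in place of $e$.

*Moments.* The shifts commute with $A$, so (13) gives exactly

$$\xi:=(h-1)\varphi=\sum_{\varsigma=\pm}\varsigma\,S_{\varsigma e}L_{\varsigma e}\psi .$$

Insert (18) and (14). The two terms with $\delta=-\varsigma e$ cancel, leaving

$$\xi=\sum_\varsigma\varsigma\Big[S_{\varsigma e}L_{\varsigma e}\Theta+t\sum_{\delta\ne-\varsigma e}(\lambda_{\varsigma e+\delta}-2)\,S_{\varsigma e+\delta}\Theta\Big]+O(\epsilon^2).$$

All displacements in this sum are distinct. By (20) and (23),

$$\|\xi\|^2=2(\omega_0+q_2t^2)+O(\epsilon^3),\qquad\|\varphi\|^2=2+O(\epsilon^2).\tag{25}$$

For the centroid we need

$$\langle\varphi,\xi\rangle=\sum_\varsigma\left[\langle\psi,L_{\varsigma e}\psi\rangle-\langle\psi,S_{2\varsigma e}L_{\varsigma e}\psi\rangle\right].$$

Expand both factors $\psi$ by (18). A term that contains $t$ contributes above $O(\epsilon^3)$ only if its net displacement vanishes, and its value is then the constant in (14). This gives

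$$\langle\psi,L_e\psi\rangle=\langle\Theta,L_e\Theta\rangle-(2+q_1)t^2+O(\epsilon^3),$$

$$\langle\psi,S_{2e}L_e\psi\rangle=\langle\Theta,S_{2e}L_e\Theta\rangle-(2+\lambda_{2e})t^2+O(\epsilon^3).$$

By (21) and (19),

$$\langle\Theta,S_{2e}L_e\Theta\rangle=-\langle S_{-2e}\Theta,H_0\Theta\rangle+O(\epsilon^3)=(\lambda_{2e}-1)t^2+O(\epsilon^3).$$

Thus $\langle\psi,S_{2e}L_e\psi\rangle=-3t^2+O(\epsilon^3)$, and likewise for $-e$.

Finally, $\Omega-1=\langle\varphi,\xi\rangle/\|\varphi\|^2$. This is $O(\epsilon^2)$ by (23). Using (24) instead gives (5), because $\epsilon^3\le\epsilon^5/\omega_{\min}$. Equation (4) follows from (25) and $s^2=\|\xi\|^2/\|\varphi\|^2-(\Omega-1)^2$. ∎

## III. Discussion

Let us first state what the theorems do not establish. They are asymptotic in the width of the peak. The threshold $\eta_0$ that follows from (12) is far smaller than the measured $\eta\approx0.25$, and we have not evaluated the constants in Theorem 2. The numbers below are therefore leading-order estimates and not certified error bars. They also assume that the fitted Gaussian contains all the spectral weight, with no Drude term or satellites.

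The condition $t\le B\bar\omega$ is mild. An Mn–Mn hopping integral of 0.5 eV [9] satisfies it with $B=2$ in both samples. Some such condition is to be expected, since a very large polaron in a nearly parabolic well also absorbs at one frequency. We have not proved that it is necessary.

In Table I we apply (6) and (7) to the fits of Ref. 2. We use on-site coupling, with $d=2$ for the ferromagnetic planes of the AFM sample and $d=3$ for the FM sample. Equation (7) then reads

$$E_p\simeq E_b+\frac{4d-1}{4d-2}\,(\omega_{ph}-\omega_0).$$

Since $0<\omega_0\lesssim\omega_{ph}$, the binding energy is bracketed without knowledge of $t$ or of the phonon spectrum. The fit underestimates it by at most 12% in the AFM sample and 16% in the FM sample. The two intervals are well separated. At this order the softening with doping cannot come from increased hopping at fixed coupling, since that would also broaden the peak. The observed peak instead narrows.

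For shared oxygens in the AFM plane, each term $2-\lambda_{e+\delta}/\lambda$ lies between $2/3$ and $6/5$. The corresponding estimates are $350\lesssim\lambda/2\lesssim420$ meV and $t\lesssim140$ meV. In this case the peak measures $\lambda/2=E_p+c_1c_2$ and not $E_p$ itself.

Equation (6) also bears on the low fitted phonon frequency. The coefficient of $\omega_0$ equals one for every form factor and dispersion in our class, and the hopping adds a nonnegative term. A model-dependent prefactor [10] therefore cannot account for the discrepancy with the JT modes. If $\lambda_{JT}$ is the part of $\lambda$ due to modes at or above $\omega_{JT}=490$ cm⁻¹, then

$$\frac{\lambda_{JT}}\lambda\le\frac{\omega_0}{\omega_{JT}}\le\frac{\omega_{ph}}{\omega_{JT}}+O\!\left(\frac{\lambda\epsilon^3}{\omega_{JT}}\right).$$

At leading order these modes supply at most about 60% of the reorganization energy in the AFM sample. The remainder must come from softer modes or from physics outside the model. The latter includes the orbital excitations of Ref. 9, binding to defects, and the electron-hole dimers proposed by Moskvin [15]. The bounds on $t$ likewise refer to the effective hopping of a single band.

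Finally, we compare with Ref. 7. For on-site coupling, (4) reduces to the variance of Eq. (1) when $t^2\ll\lambda\omega_0$. In the opposite limit it gives $(2d-1)t^2$, the variance of the velocity-weighted band density of states that enters their photoionization formula. Equation (4) shows that the two variances add throughout the intermediate region, in finite dimension and without a mean-field approximation.

## IV. Conclusions

For a single-band carrier with linear coupling to harmonic phonons, and hopping at most a fixed multiple of the absorption energy, a sufficiently narrow peak far above the phonon frequencies implies a small polaron. The centroid of the peak then equals the reorganization energy up to a second-order correction, which we have calculated. Its variance is the sum of a zero-point term and a hopping term. Applied at leading order to the PI spectra of LaMnO₃, these results support the decrease of the binding energy with doping. They also indicate that the high-frequency JT modes provide only part of that energy.

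**Table I.** Fit parameters of Ref. 2 and the leading-order estimates from Eqs. (6) and (7) for on-site coupling. The uncertainties of the fits are not propagated.

| sample | $d$ | $E_b$ (meV) | $\omega_{ph}$ (cm⁻¹) | $s$ (meV) | $E_p$ (meV) | $t$ (meV) | $\lambda_{JT}/\lambda$ |
|---|---|---|---|---|---|---|---|
| AFM | 2 | 350 ± 8 | 300 ± 40 | 161 | 350–393 | ≲ 93 | ≲ 0.61 |
| FM | 3 | 200 ± 10 | 230 ± 76 | 107 | 200–231 | ≲ 48 | ≲ 0.47 |
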